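\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\tC}{\widetilde C}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\T}{\mathsf T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Integrability of Measurable Seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}
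\begin{document}
\maketitle

\begin{abstract}
We prove equivalence of $L^p$-norms for arbitrary Borel seminorms of weak
polynomial chaos elements. Neither lower semicontinuity of the seminorm nor
symmetry of the underlying variables is required, and for identically
distributed variables our tail condition is also necessary. For bounded
variables we find the exact logarithmic tail behavior of the seminorm and the
optimal range of exponential integrability. This completes A.~Basse's partial
answer to a question of C.~Borell (1979) on Rademacher chaos.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in T}$ be a countable process whose finite-dimensional laws are
limits of laws of polynomials of order $d$ in independent variables, and let
$N$ be a seminorm on $\R^T$, possibly taking the value $\infty$, with
$N(X)<\infty$ a.s. \citet[Theorem~2.3]{Basse} shows that the moments of $N(X)$
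are finite and equivalent, under tail and symmetry conditions on the variables,
provided that $N$ is lower semicontinuous. Such an $N$ is a supremum of
continuous linear functionals, which reduces the problem to finite dimensions.
For a Borel seminorm this reduction is not available, and even Jensen's
inequality may fail: $N(x)=\limsup_n|x_n|$ vanishes at all the sequences
$2^ne_n$, but not at their barycenter $(1,1,\dots)$.

In this paper we remove lower semicontinuity, symmetry and even homogeneity of
$N$ (Theorem~\ref{main}), and show that the remaining hypothesis is necessary
(Theorem~\ref{nec}). For bounded variables we show that
$E[e^{\epsilon N(X)^{2/d}}]<\infty$ whenever
\begin{equation}\label{range}
 \epsilon<\frac{(d!)^{1/d}}{2\,\norm{N(X)}_2^{2/d}},
\end{equation}
and that this range cannot be enlarged (Theorem~\ref{bounded}).
Subsection~\ref{known} compares these results with earlier work.

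\subsection{Weak Chaos and Condition $\tC_q$}

We use the framework of \citet{Basse}. Thus $\h=\{\h_\xi:\xi\in I\}$, where each
$\h_\xi$ is a family of independent real random variables. The members of
$\bigcup_\xi\h_\xi$ are called the variables of $\h$. By $F$ we denote a locally
convex Hausdorff space with dual $F^*$, and $\R^\N$ carries the product
topology. Write $[n]=\{1,\dots,n\}$ and $z_S=\prod_{i\in S}z_i$. A
\emph{tetrahedral polynomial of order $d$} is a map
$\Phi(z)=\sum_{S\subseteq[n],\,|S|\le d}x_Sz_S$ with coefficients in a vector
space.

\begin{definition}
A real process is a \emph{weak chaos process of order $d\ge1$} associated with
$\h$ if each of its finite-dimensional marginals is a limit in law of vectors
$\Phi_k(Z_{k,1},\dots,Z_{k,n_k})$, where $\Phi_k$ is tetrahedral of order $d$
and the $Z_{k,i}$ are distinct members of one family $\h_{\xi_k}$. A random
element $X$ of $F$ is a \emph{weak chaos element of order $d$} if
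$(x^*(X))_{x^*\in F^*}$ is such a process.
\end{definition}

A \emph{length function} is a map $N\colon F\to[0,\infty]$ such that
\[
 N(x+y)\le N(x)+N(y)\qquad\text{and}\qquad N(\lambda x)\le N(x)\quad\text{for }|\lambda|\le1 .
\]
It is a \emph{pseudo-seminorm} if $N(\lambda x)=|\lambda|N(x)$ for all real
$\lambda$, where $0\cdot\infty=0$.

For a random variable $Z$ put $\tZ=Z-Z'$, with $Z'$ an independent copy of $Z$.
The first two conditions below are those of \citet{Basse}. Here $0<q<\infty$.
\begin{itemize}
\item $\h$ satisfies $C_q$ if there are $\beta_1,\beta_2>0$ and, for each
variable $Z$ of $\h$, a number $c_Z>0$ such that
\[
 P(|Z|\ge c_Z)\ge\beta_1,\qquad
 E[|Z|^q;|Z|>s]\le\beta_2s^qP(|Z|>s)\quad\text{for }s\ge c_Z .
\]
\item $\h$ satisfies $C_\infty$ if its variables are bounded and, for some
$\beta\ge1$, all of them satisfy $\norm{Z-EZ}_\infty\le\beta\norm{Z-EZ}_2$.
\item $\h$ satisfies $\tC_q$ if the variables $\tZ$, where $Z$ runs through the
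non-constant variables of $\h$, satisfy $C_q$.
\end{itemize}

\begin{proposition}\label{cond}
\begin{enumerate}[(i)]
\item Assume $C_q$, and that there is $\theta\in(0,1]$ with
$P(|\tZ|\ge\theta c_Z)\ge\theta$ for all non-constant variables $Z$. Then
$\tC_q$ holds. In particular, $C_q$ implies $\tC_q$ if the variables are
symmetric or identically distributed.
\item $C_\infty$ implies $\tC_q$ for every $q<\infty$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{proofs}. For instance, i.i.d.\ Gaussian,
exponential or Poisson variables satisfy $\tC_q$ for all $q$, and i.i.d.\
$\alpha$-stable variables of any skewness satisfy it for $q<\alpha$.

\begin{remark}
For non-symmetric variables $C_q$ alone does not suffice, even when $d=1$, a
case allowed in the 2009 version of \citet[Theorem~2.3]{Basse}. Let $Z_n$ be
independent with $P(Z_n=2)=2^{-n}=1-P(Z_n=1)$. Then $C_q$ holds with
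$c_Z=\beta_1=1$ and $\beta_2=2^q$. The process $X_n=2^{n^2}(Z_n-1)$ is a.s.\
bounded, but $E\sup_n|X_n|^p\ge\sup_n2^{pn^2-n}=\infty$ for all $p>0$.
\end{remark}

\subsection{Known Results on Integrability of Seminorms}\label{known}

Measurable seminorms are well understood for Gaussian measures.
\citet{Borell75} finds their logarithmic tail behavior by isoperimetry; for
Gaussian chaos see \citet{Borell78} and \citet{AG}. \citet{HJ} studies
measurable seminorms of a sequence of independent variables together with
zero-one laws. Our proof of Theorem~\ref{bounded} draws on both methods.

For Banach space valued polynomials, moment comparison by hypercontractivity is
developed in \citet{Borell79,Borell84}, \citet{KS} and \citet{KW}. The
connection between tail conditions of type $C_q$ and moments of maxima, which
underlies Theorem~\ref{nec}, is found in \citet{HKL}. For Banach space valued
Rademacher polynomials, \citet{EI} obtain the constant in
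Theorem~\ref{bounded}(i), and we use their result. For homogeneous Rademacher
chaos series and norms given by countably many functionals, exponential
integrability is treated in \citet{LT} and \citet{Adamczak}.

\citet{Borell79} asked about integrability of general pseudo-seminorms of
Rademacher chaos, and \citet{Basse} answered this in the lower semicontinuous
case. Under $C_\infty$ and for $p\ge2$ he obtains the constant
$2^{d^2/2+2d}\beta^{2d}r^{d/2}$ between the $L^r$- and $L^p$-norms, and the range
$\epsilon<d/(e2^{d+5}\beta^4\norm{N(X)}_2^{2/d})$. The range \eqref{range} is
larger by a factor of at least $2^{d+4}\beta^4$, and appears to be new also for
the supremum norm.

Finally, \citet{HMP} show that limits in law of polynomials in i.i.d.\ variables
with all moments are polynomials in these variables and additional Gaussian
ones; see also \citet{Assaad}. Proposition~\ref{rep} adapts their theorem to
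families satisfying $C_\infty$.

\section{Main results}

Our starting point is an estimate for finite polynomials which requires no
convexity. It is proved in Section~\ref{proofs}.

\begin{lemma}\label{key}
Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates satisfying $\tC_q$. There
is $L>1$, depending only on $q,\beta_1,\beta_2$, such that for every
$\R^\N$-valued tetrahedral polynomial $\Phi$ of order $d\ge1$ and every finite
Borel length function $g$ on $\R^\N$,
\[
 P\big(g(\Phi(Z))>1\big)\le L^{-d}\qquad\text{implies}\qquad
 \norm{g(\Phi(Z))}_q\le L^d .
\]
\end{lemma}

\begin{theorem}\label{main}
Assume that $\h$ satisfies $\tC_q$ for some $q\in(0,\infty)$. Let $X$ be a weak
chaos element of order $d$ in $F$ with a Radon law, and let $N$ be a Borel
length function, for example a Borel pseudo-seminorm, with $N(X)<\infty$ a.s.
With $L$ as in Lemma~\ref{key}, for all $0<p<r\le q$,
\begin{equation}\label{moments}
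 \norm{N(X)}_r\le L^{(1+1/p)d}\,\norm{N(X)}_p<\infty .
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{quantile}
 P(N(X)>t)<L^{-d}\qquad\text{implies}\qquad\norm{N(X)}_q\le L^dt .
\end{equation}
\end{theorem}

Every Borel law on a separable Fr\'echet space, such as $\R^T$ with $T$
countable, is Radon. The setting of \citet{Basse} is covered too, because there
$N(X)=\sup_n|x_n^*(X)|$ for suitable $x_n^*\in F^*$. Exponential growth in $d$
of the constant cannot be avoided, as products of independent copies of $\tZ$
show.

We first reduce to sequences.

\begin{lemma}\label{reduce}
For $X$ and $N$ as in Theorem~\ref{main} there are a continuous linear map
$\pi\colon F\to\R^\N$ and a Borel length function $N'$ on $\R^\N$ such that
$N'(\pi X)=N(X)$ a.s. If $N$ is a pseudo-seminorm, $N'$ can be chosen to be one.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X$. Consider pairs $(K,a)$ with $K$ non-empty and
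compact, $a>0$ rational and $N\le a$ on $K$. By inner regularity there is a
countable family $\mathcal A$ of such pairs with
\[
 N(x)=\inf\{a:(K,a)\in\mathcal A,\ x\in K\}\qquad\text{for $\mu$-a.e.\ }x .
\]
Adding pairs preserves this identity. We may therefore assume that with
$(K,a)$ and $(K',a')$ the family contains $(K+K',a+a')$ and $([-1,1]K,a)$, and,
if $N$ is a pseudo-seminorm, also $(\lambda K,\lambda a)$ for rational
$\lambda>0$.

A compact set $K$ is weakly closed, so it is the intersection of the downward
directed family of closed sets $\tau^{-1}(\tau K)$, where $\tau$ runs through
the finite tuples from $F^*$. Since $\mu$ is Radon,
$\mu(K)=\inf_\tau\mu(\tau^{-1}(\tau K))$. Hence there is $\pi=(x_n^*)_{n\ge1}$
with $\mu(\pi^{-1}(\pi K))=\mu(K)$ for all $(K,a)\in\mathcal A$. Put
\[
 N'(y)=\inf\{a:(K,a)\in\mathcal A,\ y\in\pi K\}.
\]
This is a Borel length function and $N'(\pi X)=N(X)$ a.s. In the
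pseudo-seminorm case $N'(\lambda y)=\lambda N'(y)$ for rational $\lambda>0$.
Since $N'(0)<\infty$ and $N'(\lambda y)$ is a non-decreasing function of
$|\lambda|$, homogeneity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove \eqref{quantile}. Indeed, its hypothesis holds for large
$t$, and by Markov's inequality it holds for all $t>L^{d/p}\norm{N(X)}_p$. By
Lemma~\ref{reduce} we may assume $F=\R^\N$. Approximating the first $k$
coordinates of $X$ and setting the others to zero, we find $\R^\N$-valued
tetrahedral polynomials $X_k$ of order $d$, each in variables from one family
$\h_\xi$, which converge to $X$ in law.

Call a set $A$ balanced if $[-1,1]A=A$, and let $A^{+j}=A+\dots+A$ with $j$
summands. For non-empty balanced $A$,
\[
 g_A(x)=\inf\{j\ge1:x\in A^{+j}\}
\]
is a length function. Since $\{N\le t\}$ is balanced, it contains a compact
balanced set $K$ with $P(X\notin K)<L^{-d}$. By subadditivity $N\le t\,g_K$.
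The gain is that $g_K$ is lower semicontinuous.

Let $B_n=\{x:|x_i|\le1/n\text{ for }i\le n\}$ and $g_n=g_{K+B_n}$. The sets
$\{g_n\le j\}=K^{+j}+jB_n$ are closed, and they decrease to the compact set
$K^{+j}$ as $n\to\infty$. Thus $g_n$ is finite and lower semicontinuous, and
$g_n\uparrow g_K$. As $K+B_n$ is a neighborhood of $K$, the portmanteau theorem
gives $P(g_n(X_k)>1)<L^{-d}$ for large $k$. By Lemma~\ref{key},
\[
 \norm{g_n(X)}_q\le\liminf_{k\to\infty}\norm{g_n(X_k)}_q\le L^d .
\]
Monotone convergence yields $\norm{g_K(X)}_q\le L^d$, and \eqref{quantile}
follows.
\end{proof}

For processes we obtain the following characterization.

\begin{theorem}\label{nec}
Let $0<q<\infty$ and $\h=\{\h_0\}$, and assume that every law occurring in
$\h_0$ occurs infinitely often. The following are equivalent.
\begin{enumerate}[(a)]
\item $\h$ satisfies $\tC_q$.
\item $E[N(X)^q]<\infty$ for every weak chaos process $(X_t)_{t\in T}$ of any
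order with $T$ countable, and every Borel length function $N$ on $\R^T$ with
$N(X)<\infty$ a.s.
\item $E[\sup_n|X_n|^q]<\infty$ for every a.s.\ bounded weak chaos process
$(X_n)_{n\ge1}$ of order one.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} only (c)$\Rightarrow$(a) remains. Suppose (a) fails. We
claim that for each $k\ge1$ there are $Z_k\in\h_0$ and $s_k>0$ with
\[
 0<p_k:=P(|\tZ_k|>s_k)\le2^{-k},\qquad E[|\tZ_k|^q;|\tZ_k|>s_k]>4^ks_k^qp_k .
\]
If this fails for some $k$, put $c=\inf\{s>0:P(|\tZ|>s)\le2^{-k}\}$ for a
non-constant $Z$. Then $E[|\tZ|^q;|\tZ|>s]\le4^ks^qP(|\tZ|>s)$ for all positive
$s\ge c$. This forces $c>0$, and then $P(|\tZ|\ge c)\ge2^{-k}$. So $\tC_q$ would
hold, which proves the claim.

Let $n_k=\lfloor2^{-k}/p_k\rfloor$, so that $2^{-k-1}\le n_kp_k\le2^{-k}$. Let
$X$ consist of independent variables, among them $n_k$ copies of $\tZ_k/s_k$ for
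each $k$. This is a weak chaos process of order one. Let $M_k$ be the largest
absolute value in the $k$th group. Since $P(M_k>1)\le2^{-k}$, the process is
a.s.\ bounded. But $E[M_k^q]\ge n_k(1-p_k)^{n_k-1}4^kp_k\ge2^{k-2}$, so (c)
fails.
\end{proof}

We turn to $C_\infty$. Let $\T_d$ be the Chebyshev polynomial of degree $d$, so
that $\T_d(x)\le(2x)^d$ for $x\ge1$.

\begin{theorem}\label{bounded}
Assume that $\h$ satisfies $C_\infty$. Let $X$ be a weak chaos element of order
$d$ in $F$ with a Radon law, and let $N$ be a Borel pseudo-seminorm with
$N(X)<\infty$ a.s.
\begin{enumerate}[(i)]
\item For $1<p<r<\infty$,
\[
 \norm{N(X)}_r\le\T_d\Big(\beta^2\sqrt{\tfrac{r-1}{p-1}}\Big)\norm{N(X)}_p<\infty .
\]
\item There is a number $\sigma$ with $0\le\sigma\le\norm{N(X)}_2/\sqrt{d!}$ such that
\[
 \lim_{t\to\infty}t^{-2/d}\log P(N(X)>t)=-\tfrac12\sigma^{-2/d},
\]
the limit being $-\infty$ if $\sigma=0$. In particular
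$E[e^{\epsilon N(X)^{2/d}}]<\infty$ in the range \eqref{range}.
\item If $\h=\{\h_0\}$ and each $x^*(X)$, $x^*\in F^*$, is a limit in
probability of tetrahedral polynomials of order $d$ in $\h_0$, then $\sigma=0$.
Hence $E[e^{\epsilon N(X)^{2/d}}]<\infty$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

When $\h_0$ is a Rademacher sequence, this answers Borell's question, as
reported in \citet{Basse}, for all Borel pseudo-seminorms.

Let $G=(G_j)_{j\ge1}$ be independent standard normal variables, $H_k$ the monic
Hermite polynomials and $H_\alpha(G)=\prod_jH_{\alpha_j}(G_j)$. By the central
limit theorem $H_d(G_1)$ is a weak Rademacher chaos element of order $d$. Its
$L^2$-norm is $\sqrt{d!}$, and $E\exp(\frac12|H_d(G_1)|^{2/d})=\infty$ because
$|H_d(x)|^{2/d}=x^2+O(1)$. So \eqref{range} is optimal for every $d$, and the
endpoint cannot be included. Likewise $G_1^d$ shows that for fixed $\beta$ and
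$p\ge2$ the constant in (i) is optimal up to a factor $C^d$. We do not claim
that it is the best constant.

The proof uses two finite-dimensional lemmas and a representation. In the
lemmas, polynomials take values in a finite-dimensional vector space with a
finite seminorm $\norm\cdot$, and $\norm\cdot_r$ is the corresponding
$L^r$-norm. From now on $W=(W_i)_{i\ge1}$ denotes a sequence of independent
variables, independent of $G$, with
\begin{equation}\label{W}
 EW_i=0,\qquad EW_i^2=1,\qquad|W_i|\le\beta .
\end{equation}

\begin{lemma}\label{cheb}
Let $\Phi$ be a polynomial of degree at most $d$ in finitely many $W_i$ and
$G_j$ which is affine in each $W_i$. Let $1<p<r<\infty$ and
$\lambda=\sqrt{(r-1)/(p-1)}$. Then
$\norm\Phi_r\le\T_d(\beta^2\lambda)\norm\Phi_p$.
\end{lemma}

\begin{proof}
Replacing the $G_j$ by normalized sums of independent Rademacher variables gives
tetrahedral polynomials of order $d$ whose $L^r$- and $L^p$-norms converge to
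those of $\Phi$. So we may assume $\Phi=\Phi(W)$. Let $\eta$ be a Rademacher
sequence. For convex $f$,
\[
 Ef(\eta_i/\beta)\le Ef(W_i)\le Ef(\beta\eta_i).
\]
The second inequality follows by bounding $f$ by its chord. The first is an
equality for affine $f$, so it is enough to check it for $f(x)=|x-a|$. It then
reads $\max(1/\beta,|a|)\le E|W_i-a|$, which follows from $E[W_i(W_i-a)]=1$ and
$EW_i=0$.

For Banach space valued tetrahedral $\Psi$ of order $d$ one has
$\norm{\Psi(\eta/\lambda)}_r\le\norm{\Psi(\eta)}_p$ by the Bonami--Borell
inequality \citep{Borell79}, and
$\norm{\Psi(b\eta)}_r\le\T_d(b)\norm{\Psi(\eta)}_r$ for $b\ge1$ by
\citet[Theorem~1]{EI}. As $\norm\Phi^r$ and $\norm\Phi^p$ are convex in each
variable,
\begin{align*}
 \norm{\Phi(W)}_r\le\norm{\Phi(\beta\eta)}_r
 &\le\T_d(\beta^2\lambda)\norm{\Phi(\eta/(\beta\lambda))}_r\\
 &\le\T_d(\beta^2\lambda)\norm{\Phi(\eta/\beta)}_p
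 \le\T_d(\beta^2\lambda)\norm{\Phi(W)}_p.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{gauss}
Let $\Phi=\sum_{j=0}^d\Phi_j$, where
$\Phi_j=\sum_{|\alpha|=j}x_\alpha H_\alpha(G_1,\dots,G_m)$, and let
$s=\sup_{|h|=1}\norm{\sum_{|\alpha|=d}x_\alpha h^\alpha}$, with $|h|$ the
Euclidean norm. There is $A_d$, depending only on $d$, such that
$\norm{\Phi_j}_2\le A_d\norm\Phi_2$ for all $j$ and, for $r\ge2$,
\[
 \norm\Phi_r\le s\norm{G_1}_{dr}^d+A_dr^{(d-1)/2}\norm{\Phi_d}_2
 +\sum_{j<d}r^{j/2}\norm{\Phi_j}_2 .
\]
\end{lemma}

Let $\cE_d$ be the closed span in $L^2$ of the orthogonal variables
$W_SH_\alpha(G)$ with $|S|+|\alpha|\le d$, and $\cE_d^0$ that of the $W_S$ with
$|S|\le d$.

\begin{proposition}\label{rep}
Under $C_\infty$, every weak chaos process $(X_t)_{t\in\N}$ of order $d$ has the
law of a process with all coordinates in $\cE_d$, for some $W$ satisfying
\eqref{W}.
\end{proposition}

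Lemma~\ref{gauss} and Proposition~\ref{rep} are proved in Section~\ref{proofs}.

\begin{proof}[Proof of Theorem~\ref{bounded}]
All moments of $N(X)$ are finite by Proposition~\ref{cond} and
Theorem~\ref{main}. By Lemma~\ref{reduce} and Proposition~\ref{rep} we may assume
that $F=\R^\N$ and that the coordinates of $X$ lie in $\cE_d$. For $n,m\ge0$ let
$E_{n,m}$ denote integration over $W_1,\dots,W_n,G_1,\dots,G_m$ only. Grouping
the terms of the orthogonal expansions, we can write $X$ a.s.\ as a finite sum
\begin{equation}\label{expand}
 X=\sum_{\substack{S\subseteq[n],\ \alpha\in\N_0^m\\|S|+|\alpha|\le d}}
 W_SH_\alpha(G)\,Y^{n,m}_{S,\alpha},
\end{equation}
where $Y^{n,m}_{S,\alpha}$ is a function of $(W_i)_{i>n}$ and $(G_j)_{j>m}$ with
coordinates in $\cE_{d-|S|-|\alpha|}$.

These coefficients lie a.s.\ in the vector space $V=\{N<\infty\}$. Indeed, by
Fubini's theorem, almost every value $(y_{S,\alpha})$ of the coefficients
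satisfies $\sum W_SH_\alpha(G)y_{S,\alpha}\in V$ a.s. Fix such a value. If $f$
is any algebraic linear functional vanishing on $V$, then
$\sum W_SH_\alpha(G)f(y_{S,\alpha})=0$ a.s., and so all $f(y_{S,\alpha})=0$ by
orthogonality. Hence $y_{S,\alpha}\in V$. Under $E_{n,m}$ we may therefore treat
$X$ as a polynomial with values in a finite-dimensional space on which $N$ is a
finite seminorm.

\emph{Proof of (i).} Lemma~\ref{cheb} gives
\[
 (E_{n,n}N(X)^r)^{1/r}\le\T_d(\beta^2\lambda)(E_{n,n}N(X)^p)^{1/p}\qquad\text{a.s.}
\]
As $n\to\infty$, reverse martingale convergence and Kolmogorov's zero-one law
turn this into (i).

\emph{The case without Gaussian variables.} We show that, for every $d\ge1$,
\begin{equation}\label{small}
 \norm{N(X)}_r=o(r^{d/2})\quad\text{as }r\to\infty,
 \qquad\text{if all coordinates of $X$ lie in }\cE_d^0 .
\end{equation}
Use \eqref{expand} with $m=0$ and call the coefficients $Y^n_S$. For
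$S\ne\emptyset$, $Y_S^n$ is constant or a weak chaos process of order $d-1$, so
$\norm{N(W_SY^n_S)}_r=O(r^{(d-1)/2})$ by (i). Jensen's inequality in finite
dimensions gives $N(Y^n_\emptyset)\le E_{n,0}N(X)$. Applying (i) to
$Y_\emptyset^n$, we get for all $n$ and $p>1$
\[
 \limsup_{r\to\infty}r^{-d/2}\norm{N(X)}_r
 \le(2\beta^2)^d(p-1)^{-d/2}\norm{E_{n,0}N(X)}_p .
\]
The last norm tends to $EN(X)$ as $n\to\infty$. Letting then $p\to\infty$ proves
\eqref{small}.

\emph{Proof of (ii).} Use \eqref{expand} with $n=0$, and abbreviate to
$Y_\alpha^m$ and $E_m$. For $|\alpha|=d$ the coefficient $Y^m_\alpha$ is a
deterministic vector $x_\alpha\in V$ which does not depend on $m$. For finitely
supported $h$ put
\[
 Q(h)=\sum_{|\alpha|=d}x_\alpha h^\alpha,\qquad\text{and let}\qquad
 \sigma=\sup_{|h|=1}N(Q(h)).
\]
Fix a unit vector $h\in\R^m$ and let $\zeta=\sum_jh_jG_j$. Then
$E_m[XH_d(\zeta)]=d!\,Q(h)$, so $d!\,N(Q(h))\le E_m[N(X)|H_d(\zeta)|]$. Taking
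expectations and using the Cauchy--Schwarz inequality gives
$\sigma\le\norm{N(X)}_2/\sqrt{d!}$.

For the lower bound on the tail, write $G=\zeta h+(G-\zeta h)$ in
\eqref{expand}. This gives $X=\zeta^dQ(h)+\sum_{j<d}\zeta^jB_j$, where $(B_j)$ is
independent of $\zeta$ and $B_j\in V$ a.s. Choose $b$ with
$P(\sum_jN(B_j)\le b)\ge1/2$. Then
\[
 P(N(X)>t)\ge\tfrac12P\big(N(Q(h))|\zeta|^d-b(1+|\zeta|)^{d-1}>t\big).
\]
Since $h$ is arbitrary,
$\liminf_{t\to\infty}t^{-2/d}\log P(N(X)>t)\ge-\frac12\sigma^{-2/d}$.

For the upper bound define, for $0\le j\le d$,
\[
 \psi_j(W,G)=\sup_{m\ge1}\Big(E_mN\Big(\sum_{\alpha\in\N_0^m,\,|\alpha|=j}
 H_\alpha(G)Y^m_\alpha\Big)^2\Big)^{1/2}.
\]
For each $r\ge1$ we have $E_mN(X)^r\to E[N(X)^r\mid W]$ a.s., by the zero-one law
applied for fixed $W$. Hence Lemma~\ref{gauss} shows that
$\psi_j\le A_d\sup_m(E_mN(X)^2)^{1/2}<\infty$ a.s. Note that $\psi_d$ is a
constant. Applying the second part of that lemma under $E_m$ and letting
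$m\to\infty$, we get a.s., for all integers $r\ge2$,
\begin{equation}\label{frozen}
 E[N(X)^r\mid W]^{1/r}\le\sigma\norm{G_1}_{dr}^d+A_dr^{(d-1)/2}\psi_d
 +\sum_{j<d}r^{j/2}\psi_j(W,G)<\infty .
\end{equation}
An element of $\cE_k$ has the form $\sum_{|S|\le k}W_Sf_S(G)$ with
$\sum_SEf_S(G)^2<\infty$, so it lies in $\cE_k^0$ for almost every fixed value
of $G$. By Fubini's theorem we can thus fix a value $g$ of $G$ such that
\eqref{frozen} holds for almost every $W$, and all coordinates of all
$Y_\alpha^m(W,g)$ lie in $\cE^0_{d-|\alpha|}$.

Now $\psi_j(W,g)$ is an a.s.\ finite Borel pseudo-seminorm of the countable
process $(Y^m_\alpha(W,g))_{m\ge1,|\alpha|=j}$. For $j<d$, \eqref{small}
therefore gives $\norm{\psi_j(W,g)}_r=o(r^{(d-j)/2})$. Taking $L^r$-norms in $W$
in \eqref{frozen} and using Stirling's formula, we obtain
\[
 \norm{N(X)}_r\le(\sigma+o(1))(dr/e)^{d/2}.
\]
Let $s>\sigma$ and $r=\lfloor(t/s)^{2/d}/d\rfloor$. For large $t$, Markov's
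inequality gives $P(N(X)>t)\le e^{-dr/2}$. Letting $t\to\infty$ and then
$s\downarrow\sigma$ completes the proof of (ii).

\emph{Proof of (iii).} The hypothesis is preserved by Lemma~\ref{reduce}. By
\eqref{quantile} with $q=2$, applied to differences, the approximating
polynomials converge in $L^2$. Only countably many variables of $\h_0$ are
involved. Take for $W$ the standardizations of the non-constant ones, adding
independent Rademacher variables if there are finitely many. Then the
coordinates of $X$ lie in $\cE_d^0$, so $Q=0$ and $\sigma=0$.
\end{proof}

\section{Proofs of Lemmas~\ref{key} and~\ref{gauss} and
Propositions~\ref{cond} and~\ref{rep}}\label{proofs}

We begin with Lemma~\ref{key}. The usual hypercontractive argument shrinks the
variables and relies on convexity. We resample them instead. Resampling is in
general not hypercontractive, but it is so on a suitable cone of functions; for
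results of this kind on other classes of functions see \citet{KLLM}.

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\gamma=\min(1,q/4)$ and $\kappa=q/\gamma\ge4$. Call a Borel function
$u\colon\R\to[0,\infty)$ \emph{tame} if
\[
 u(z)\le(3t)^\gamma\big(u(z_1)+u(z_2)\big)\qquad
 \text{whenever }t\ge1,\ z_1\ne z_2,\ |z-z_1|\le t|z_2-z_1| .
\]
Non-negative constants are tame, and so are finite-valued mixtures of tame
functions. A function on $\R^n$ which is tame in each variable is bounded by a
multiple of $\prod_i(1+|z_i|)^\gamma$. Since $\tC_q$ implies $Z_i\in L^q$, such
a function is in $L^\kappa$ of the law of $Z$, and its partial averages are
finite everywhere.

\emph{Step 1: one variable.} We show that there is $\rho_0\in(0,1]$, depending
only on $q,\beta_1,\beta_2$, such that for tame $u$ and $Y=Z_i$,
\begin{equation}\label{one}
 \norm{\rho u(Y)+(1-\rho)Eu(Y)}_\kappa\le\norm{u(Y)}_2,\qquad0\le\rho\le\rho_0 .
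\end{equation}
We may assume that $Y$ is non-constant and $Eu(Y)=1$. Let $v$ be the variance of
$u(Y)$, and put
\[
 a=2+2/\beta_1,\qquad b=18a,\qquad A=\{u\le a\},\qquad
 \delta=P(Y\notin A),\qquad s=\operatorname{diam}A .
\]
The inequalities of Markov and Chebyshev give $\delta\le1/a\le1/2$ and
$\delta\le v$. We claim that
\begin{equation}\label{tail}
 E[u(Y)^\kappa;u(Y)>b]\le4\beta_2b^\kappa v .
\end{equation}
If $s=\infty$, tameness with $t=1$ gives $u\le6a$ everywhere, and there is
nothing to prove. Let $s<\infty$ and $\widetilde Y=Y-Y'$. Since
$P(|\widetilde Y|>s)\le2\delta<\beta_1$, we have $s\ge c_{\widetilde Y}>0$. For
each $z_1\in A$ there is $z_2\in A$ with $|z_2-z_1|\ge s/3$. Tameness with
$t=3\max(1,|z-z_1|/s)$ yields
\[
 u(z)\le b\max(1,|z-z_1|/s)^\gamma,\qquad z\in\R,\ z_1\in A .
\]
On the event $\{u(Y)>b,\ Y'\in A\}$ we thus have $|\widetilde Y|>s$ and
$u(Y)^\kappa\le b^\kappa|\widetilde Y|^q/s^q$. Therefore
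\[
 \tfrac12E[u(Y)^\kappa;u(Y)>b]
 \le b^\kappa s^{-q}E[|\widetilde Y|^q;|\widetilde Y|>s]\le2\beta_2b^\kappa\delta ,
\]
which proves \eqref{tail}. It follows that
$E|u(Y)-1|^\kappa\le(b^{\kappa-2}+4\beta_2b^\kappa)v$. By Taylor's formula,
$|1+x|^\kappa\le1+\kappa x+c_\kappa(x^2+|x|^\kappa)$ for real $x$. Hence for
$\rho\in[0,1]$,
\[
 E\big(1+\rho(u(Y)-1)\big)^\kappa\le1+C\rho^2v ,
\]
with $C\ge1$ depending only on $q,\beta_1,\beta_2$. Since
$1+v\le(1+v)^{\kappa/2}=\norm{u(Y)}_2^\kappa$, \eqref{one} holds with
$\rho_0=C^{-1/2}$.

\emph{Step 2: tensorization.} Let $R_\rho^i=\rho\,\mathrm{Id}+(1-\rho)E^i$,
where $E^i$ integrates the $i$th variable against the law of $Z_i$, and let
$R_\rho=R_\rho^1\cdots R_\rho^n$. These operators preserve tameness in each
variable. For $u$ tame in each variable we have
\begin{equation}\label{tensor}
 \norm{R_\rho u}_\kappa\le\norm u_2,\qquad0\le\rho\le\rho_0 ,
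\end{equation}
the norms referring to the law of $Z$. Indeed, let $w=R_\rho^2\cdots R^n_\rho u$
and $Z^*=(Z_2,\dots,Z_n)$. By \eqref{one}, Minkowski's integral inequality and
induction on $n$,
\[
 \norm{R_\rho^1w}_\kappa\le\big\lVert\norm w_{L^2(Z_1)}\big\rVert_{L^\kappa(Z^*)}
 \le\big\lVert\norm w_{L^\kappa(Z^*)}\big\rVert_{L^2(Z_1)}\le\norm u_2 .
\]

\emph{Step 3: a finite identity.} Let $u=g(\Phi)^\gamma$. As a function of one
variable $\Phi$ is affine, so for $z,z_1,z_2,t$ as in the definition of tameness,
$\Phi(z)=\Phi(z_1)+\lambda(\Phi(z_2)-\Phi(z_1))$ with $|\lambda|\le t$. Since
$g(\lambda x)\le\lceil t\rceil g(x)\le2tg(x)$, the function $u$ is tame in each
variable.

Let $\ell=\lceil1/\rho_0\rceil$ and $m=\ell d$. Give the indices $1,\dots,n$
independent uniform colors from $[m]$, independently of $Z$. For $z\in\R^n$ and
$B\subseteq[m]$, let $z^B$ have $i$th coordinate $z_i$ if the color of $i$ lies
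in $B$, and $Z_i$ otherwise. Then $Eu(z^B)=R_{|B|/m}u(z)$. Each monomial of
$\Phi$ involves at most $d$ colors, so $\Phi(z^B)$ is a polynomial of degree at
most $d$ in the indicators $1_{\{j\in B\}}$. M\"obius inversion therefore gives
\[
 \Phi(z)=\Phi(z^{[m]})=\sum_{D\subseteq[m],\,|D|\le d}\ \sum_{B\subseteq D}
 (-1)^{|D\setminus B|}\Phi(z^B).
\]
The number of terms is at most $2^d\sum_{k\le d}\binom mk\le(2e\ell)^d=:M$. Apply
the even subadditive function $g^\gamma$ and take expectations to get
\[
 u\le\sum_{|D|\le d}\ \sum_{B\subseteq D}R_{|B|/m}u .
\]
Here $|B|/m\le\rho_0$, so \eqref{tensor} gives $\norm u_\kappa\le M\norm u_2$.

Finally let $L=(4e\ell)^{4/\gamma}$. If $P(u(Z)>1)\le L^{-d}$, H\"older's
inequality yields
\[
 \norm u_2\le1+L^{-d/4}\norm u_4\le1+\norm u_\kappa/(2M).
\]
Hence $\norm u_\kappa\le2M$, and $\norm{g(\Phi(Z))}_q\le(2M)^{1/\gamma}\le L^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gauss}]
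This is a version of the isoperimetric argument of \citet{Borell78}. Here
$G=(G_1,\dots,G_m)$, and $A_d$ may change from line to line. The operators
$U_\rho f(x)=Ef(\rho x+\sqrt{1-\rho^2}\,G)$ are contractions in $L^2$, and
$U_\rho\Phi=\sum_j\rho^j\Phi_j$. Interpolation at $d+1$ fixed values of $\rho$
gives $\norm{\Phi_j}_2\le A_d\norm\Phi_2$. Nelson's inequality
$\norm{U_\rho f}_r\le\norm f_2$ for $\rho=(r-1)^{-1/2}$, applied to
$f=\norm{\Phi_j(\cdot)}$, gives $\norm{\Phi_j}_r\le r^{j/2}\norm{\Phi_j}_2$.

It remains to estimate $\Phi_d$. Let $f=U_{1/2}(\norm{\Phi_d(\cdot)}^2)$. Since
$\Phi_d=2^dU_{1/2}\Phi_d$, a shift of $G$ by $h/\sqrt3$ and the Cauchy--Schwarz
inequality give
\[
 \norm{\Phi_d(x+h)}\le2^de^{1/6}f(x)^{1/2},\qquad|h|\le1 .
\]
The closed set $A=\{f\le2\norm{\Phi_d}_2^2\}$ has Gaussian measure at least
$1/2$. For $x\in A$ and $|h|=1$, the polynomial
$\lambda\mapsto\Phi_d(x+\lambda h)$ is bounded by $A_d\norm{\Phi_d}_2$ on
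$[0,1]$, and by interpolation so are its coefficients. The coefficient of
$\lambda^d$ has norm at most $s$. With $D=\operatorname{dist}(G,A)$ it follows
that
\[
 \norm{\Phi_d(G)}\le sD^d+A_d\norm{\Phi_d}_2(1+D)^{d-1}.
\]
The Gaussian isoperimetric inequality \citep{Borell75} gives
$P(D>t)\le P(G_1>t)$ for $t\ge0$. Taking $L^r$-norms completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cond}]
(i) By $C_q$ we have $E|Z|^q\le(1\vee\beta_2)c_Z^q$, so $P(|Z|\le ac_Z)\ge1/2$
for $a=(2(1\vee\beta_2))^{1/q}$. Let $s\ge\theta c_Z$ and $s'=2as/\theta$. Then
$s'\ge s+ac_Z\ge c_Z$, and hence $P(|Z|>s')\le2P(|\tZ|>s)$. Therefore
\begin{align*}
 E[|\tZ|^q;|\tZ|>s]&\le(2s')^qP(|\tZ|>s)+2^{q+1}E[|Z|^q;|Z|>s']\\
 &\le(1+4\beta_2)(4a/\theta)^qs^qP(|\tZ|>s),
\end{align*}
and $\tC_q$ holds with $c_{\tZ}=\theta c_Z$. For symmetric variables one may
take $\theta=\beta_1/2$. For a single non-degenerate law, take a common $c_Z$
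and $\theta$ small.

(ii) Normalize $Z$ to have variance one. Then $|\tZ|\le2\beta$ and
$2=E\tZ^2\le1+4\beta^2P(|\tZ|\ge1)$. So we may take $c_{\tZ}=1$,
$\beta_1=1/(4\beta^2)$ and $\beta_2=(2\beta)^q$.
\end{proof}

For Proposition~\ref{rep} we need the Gaussian closure theorem of \citet{HMP},
with the degree of each coordinate retained. For completeness we give a short
proof, using the same decomposition as \citet{Assaad}. Let $\mathcal W_m$ be the
$m$th Wiener chaos of $G$, and $\mathcal W_{\le m}=\bigoplus_{j\le m}\mathcal W_j$.

\begin{lemma}\label{closure}
For $k,j\ge1$ let $Y_{k,j}\in\mathcal W_{\le d_j}$, with
$\sup_k\norm{Y_{k,j}}_2<\infty$ for each $j$. Along a subsequence,
$(Y_{k,j})_j$ converges in law to some $(Y_j)_j$ with
$Y_j\in\mathcal W_{\le d_j}$.
\end{lemma}

\begin{proof}
Limits in $k$ are taken along a fixed free ultrafilter. Let $\cK_m$ and
$\cK_{\le m}$ be the Hilbert space ultrapowers of $\mathcal W_m$ and
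$\mathcal W_{\le m}$. They consist of the $L^2$-bounded sequences, with inner
product $\lim_kE[U_kV_k]$, modulo null vectors. All $L^p$-norms are equivalent on
$\mathcal W_{\le m}$, so multiplication is continuous from
$\cK_{\le a}\times\cK_{\le b}$ to $\cK_{\le a+b}$. For $m\ge1$ let $\cG_m$
consist of the elements of $\cK_m$ orthogonal to all products $UV$ with
$U\in\cK_a$, $V\in\cK_{m-a}$ and $0<a<m$.

Write an element of $\cG_m$ as a sequence of multiple integrals $I_m(f_k)$ with
symmetric kernels. Since
$E[I_m(f)I_a(g)I_{m-a}(h)]=m!\langle f,g\otimes h\rangle$, the norm
$\norm{f_k}_{\rm op}$ of $f_k$ as an operator from $(\ell^2)^{\otimes a}$ to
$(\ell^2)^{\otimes(m-a)}$ tends to zero. So the contractions satisfy
$\norm{f_k\otimes_af_k}\le\norm{f_k}_{\rm op}\norm{f_k}\to0$ for $0<a<m$. By
\citet{NP} and \citet{PT}, a vector of multiple integrals with this property and
converging covariances has a centered Gaussian limit. Hence any orthonormal
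sequence $(e_i)$ in $\bigcup_m\cG_m$ converges in law, and with all moments, to
$(G_i)$.

The polynomials of degree at most $m$ in elements of $\bigcup_j\cG_j$ which
belong to $\cK_{\le m}$ are dense in $\cK_{\le m}$. Indeed, by induction their
closure contains $\cK_{\le m-1}$ and the products $UV$ above. It also contains
$\cG_m$, which is the orthogonal complement of these. By Gram--Schmidt within
each $\cG_m$, we can thus choose one finite or countable orthonormal family
$e=(e_i)$ as above and polynomials $\Psi_{j,l}$ of degree at most $d_j$ such
that $\Psi_{j,l}(e)\to(Y_{k,j})_k$ in $\cK_{\le d_j}$ as $l\to\infty$. By
convergence of moments, $(\Psi_{j,l}(G))_l$ is Cauchy in $L^2$. Call its limit
$Y_j$. These $L^2$-approximations show that $(Y_{k,j})_j\to(Y_j)_j$ in law along
the ultrafilter, and hence along a subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rep}]
As in the proof of Theorem~\ref{main}, $X$ is the limit in law of finite sums
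$X_k=\sum_{|S|\le d}a_{k,S}\prod_{i\in S}Z_{k,i}$ with $a_{k,S}\in\R^\N$. Absorb
constant variables into the coefficients, standardize the others and add unused
Rademacher variables. Then each $(Z_{k,i})_{i\ge1}$ is an independent sequence
satisfying \eqref{W}. By tightness and \eqref{quantile}, each coordinate of
$X_k$ is bounded in $L^2$. After rescaling the coordinates we may assume
$E|X_k|^2=\sum_S|a_{k,S}|^2\le1$, where $|\cdot|$ is the $\ell^2$-norm.

Put $w_{k,i}=\sum_{S\ni i}|a_{k,S}|^2$, so that $\sum_iw_{k,i}\le d$. Order the
variables so that $w_{k,i}$ is non-increasing in $i$; then $w_{k,i}\le d/i$.
Along a subsequence, for each $i$, $w_{k,i}\to w_i$ and $Z_{k,i}$ converges in
law to a variable $W_i$ satisfying \eqref{W}. Note that $\sum_iw_i\le d$.
Realize $Z_{k,i}$ and $W_i$ as quantile transforms of the $i$th term of an
i.i.d.\ uniform sequence independent of $G$. Then $\norm{Z_{k,i}-W_i}_2\to0$.
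Choose $J_k\to\infty$ so slowly that
\[
 \sum_{i\le J_k}\big(|w_{k,i}-w_i|+\norm{Z_{k,i}-W_i}_2\big)\to0 .
\]

Let $X_k'$ arise from $X_k$ by replacing $Z_{k,i}$ with $W_i$ for $i\le J_k$ and
with $G_i$ for $i>J_k$. We show that $X_k'\to X$ in law by Lindeberg's method,
as in \citet{MOO}. Let $\varphi$ be a bounded smooth function of finitely many
coordinates with bounded derivatives, and replace the variables one at a time.
Before the $i$th replacement the polynomial has the form $A+Z_{k,i}B$, where
$(A,B)$ is independent of $(Z_{k,i},W_i,G_i)$ and $E|B|^2=w_{k,i}\le1$. By
Theorem~\ref{main} with $q=3$, each coordinate of $B$ has third absolute moment
at most $Cw_{k,i}^{3/2}$. Use the Lipschitz property of $\varphi$ for
$i\le J_k$. For $i>J_k$ use Taylor's formula, in which the terms of order at most
two have equal expectations. With $C$ independent of $k$, this gives
\[
 |E\varphi(X_k)-E\varphi(X_k')|
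 \le C\sum_{i\le J_k}\norm{Z_{k,i}-W_i}_2+C\sum_{i>J_k}w_{k,i}^{3/2}\to0 ,
\]
since the last sum is at most $d(d/J_k)^{1/2}$.

Write $X_k'=\sum_{|S|\le d}W_SY_{k,S}$, where $Y_{k,S}$ has coordinates in
$\mathcal W_{\le d-|S|}$ and vanishes unless $S\subseteq[J_k]$. By
Lemma~\ref{closure}, along a subsequence $(Y_{k,S})_S$ converges in law to a
family $(Y_S)_S$ with coordinates in the same spaces. Fatou's lemma gives
$\sum_SE|Y_S|^2\le1$, so $X'=\sum_SW_SY_S$ converges in $L^2$ and has coordinates
in $\cE_d$. For fixed $J$, the sum $\sum_{S\subseteq[J]}W_SY_{k,S}$ converges in
law to $\sum_{S\subseteq[J]}W_SY_S$, while
\[
 \limsup_{k\to\infty}E\Big|X_k'-\sum_{S\subseteq[J]}W_SY_{k,S}\Big|^2
 \le\limsup_{k\to\infty}\sum_{J<i\le J_k}w_{k,i}=\sum_{i>J}w_i .
\]
The right-hand side tends to zero as $J\to\infty$. Hence $X_k'\to X'$ in law,
and $X'$ has the law of $X$.
\end{proof}

\end{document}
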